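\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{A short construction of type ${\rm III}_1$ Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kosloff's theorem that $\TT^2$ carries a
conservative, ergodic $C^1$ Anosov diffeomorphism of Krieger type
${\rm III}_1$. Such diffeomorphisms are generic in the $C^1$ closure of the
smooth conjugacy class of the cat map. The argument also gives examples of
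stable type ${\rm III}_1$ on $\TT^d$ for every $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof that an Anosov diffeomorphism of $\TT^2$
can be ergodic and recurrent with respect to Lebesgue measure without
preserving any absolutely continuous measure.

Throughout, \textbf{conservative} means that every wandering set is Lebesgue
null, and an a.c.i.m.\ is a nonzero $\sigma$-finite invariant measure which is
absolutely continuous with respect to Lebesgue measure. Liv\v{s}ic and Sinai
\cite{LS} characterized the transitive $C^2$ Anosov diffeomorphisms with a
finite a.c.i.m.\ by their Jacobians at periodic points. Gurevich and Oseledets
\cite{GO} then showed that a conservative $C^2$ Anosov diffeomorphism always has
such a measure. Their argument needs the absolute continuity of the invariant
foliations, which may fail in class $C^1$ \cite{RY}. Kosloff \cite{K1} proved
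that the conclusion fails as well.

\begin{thm}[Kosloff]\label{thm:main}
Some $C^1$ Anosov diffeomorphism of $\TT^2$ is conservative, ergodic and of type
${\rm III}_1$ with respect to Lebesgue measure, and has no a.c.i.m.
\end{thm}

The proof in \cite{K1}, which is the only earlier one known to us, develops the
work of Bruin and Hawkins \cite{BH} on expanding circle maps. It builds an
inhomogeneous Markov measure of type ${\rm III}_1$, realizes its measure class
by an infinite composition of coordinate changes in the unstable direction, and
corrects these along the boundary of a Markov partition.

For $C^1$ expanding circle maps, absence of an a.c.i.m.\ is also known to be
generic, by a theorem of Avila and Bochi \cite{AB}. As is pointed out in
\cite{K1}, the obstacle to proving Theorem \ref{thm:main} by a category argument
is that a generic Anosov diffeomorphism is not conservative. We avoid this
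obstacle by working in a smaller space. Let
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
\cO=\left\{gAg^{-1}:\ g\in\Diff^\infty(\TT^2)\right\},
\]
and let $\overline{\cO}$ be the closure of $\cO$ in $\Diff^1(\TT^2)$.

\begin{thm}\label{thm:generic}
The Anosov diffeomorphisms whose Maharam extension is ergodic form a residual
subset of the Baire space $\overline{\cO}$.
\end{thm}

Each of these diffeomorphisms has all the properties in Theorem \ref{thm:main}.
Apart from the Baire and mean ergodic theorems, the only substantial fact used
in the proof is that the Anosov property is $C^1$ open.

The idea of conjugating a linear automorphism by maps which move points along
unstable lines comes from \cite{K1}. Applying the Baire theorem in the closure
of a conjugacy class is the form which Fathi and Herman \cite{FH} gave to the
method of Anosov and Katok \cite{AK}. Herman used a category argument to find
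type ${\rm III}_1$ diffeomorphisms of the circle; see the introduction of
\cite{HS}. In dimension one it is also well known that approximate solutions of
a cohomological equation can be integrated to conjugacies with $C^1$ control,
see for example \cite{N}. What we add is the perturbation, Lemmas
\ref{lem:density} and \ref{lem:realization}, which makes this scheme work for a
hyperbolic automorphism.

Section \ref{sec:prelim} collects the background material and ends with an
outline of the method. In Section \ref{sec:density} we construct almost
invariant densities, and in Section \ref{sec:realization} we realize them as
Jacobians. Both theorems are proved in Section \ref{sec:proof}. The appendix,
which is not needed for them, treats tori of higher dimension and stable type.

\section{Preliminaries and an outline of the method}\label{sec:prelim}

\subsection{Anosov diffeomorphisms}

With the $C^1$ topology, $\Diff^1(\TT^2)$ is a completely metrizable topological
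group, so $\overline{\cO}$ is a Baire space. The Anosov diffeomorphisms form an
open subset of $\Diff^1(\TT^2)$ \cite[Section 6.4]{KH}, and this subset contains
$\cO$.

The matrix $A$ has orthonormal eigenvectors $e_u,e_s$ with eigenvalues
$\lambda=(3+\sqrt5)/2$ and $\lambda^{-1}$, and the slope of $e_u$ is irrational.
The map $A$ preserves the Lebesgue probability measure $dx$ and is mixing:
\begin{equation}\label{eq:mixing}
\lim_{n\to\infty}\int F(x,A^nx)\,dx=\iint F(x,y)\,dx\,dy
\qquad\text{for all }F\in C(\TT^2\times\TT^2).
\end{equation}
This is immediate for characters and follows in general by uniform
approximation.

\subsection{Nonsingular ergodic theory}

The two lemmas of this subsection are standard, and we include their proofs.
See \cite{Aar} for background. Invariance of sets is understood modulo null
sets.

For $f\in\Diff^1(\TT^2)$ write $J_f=|\det Df|$. The \emph{ratio set} $R(f)$
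consists of those $r\geq0$ such that, for every set $E$ of positive measure and
every $\epsilon>0$, the set
\[
\left\{x\in E\cap f^{-n}E:\ |J_{f^n}(x)-r|<\epsilon\right\}
\]
has positive measure for some $n\in\ZZ$. It is closed. An ergodic $f$ is of
\emph{type} ${\rm III}_1$ if $R(f)=[0,\infty)$.

Let $Y=\TT^2\times(0,\infty)$, with the measure $d\mu=dx\,dt$. The \emph{Maharam
extension} \cite{M} of $f$ is
\[
\tilde f:Y\to Y,\qquad \tilde f(x,t)=\left(f(x),\,t/J_f(x)\right).
\]
It preserves $\mu$, and $\widetilde{fg}=\tilde f\tilde g$ by the chain rule.

\begin{lem}\label{lem:maharam}
If $\tilde f$ is ergodic, then $f$ is ergodic, conservative, of type
${\rm III}_1$, and has no a.c.i.m.
\end{lem}

\begin{proof}
If $E$ is $f$-invariant then $E\times(0,\infty)$ is $\tilde f$-invariant, so $f$
is ergodic. A wandering set of positive measure could be split into two sets of
positive measure, whose orbits would be disjoint invariant sets. So $f$ is
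conservative.

The density $\rho$ of an a.c.i.m.\ would be finite a.e.\ and satisfy
$(\rho\circ f)J_f=\rho$. The set $\{(x,t):t<\rho(x)\}$ would then be
$\tilde f$-invariant and neither null nor conull.

Finally, let $E$ have positive measure and let $r,\epsilon>0$. By ergodicity,
some $\tilde f^n$ sends a positive measure subset of $E\times(r,re^\epsilon)$
into $E\times(1,e^\epsilon)$. For $(x,t)$ in this subset, $x\in E\cap f^{-n}E$
and $re^{-\epsilon}<J_{f^n}(x)<re^\epsilon$. Hence the closed set $R(f)$
contains $(0,\infty)$.
\end{proof}

Let $\cT$ be the space of smooth compactly supported functions $\phi:Y\to\RR$
with $\int\phi\,d\mu=0$, and fix a sequence $(\phi_i)$ in $\cT$ which is dense
in it for the $L^1(\mu)$ norm. As is usual in category arguments since Oxtoby
and Ulam \cite{OU}, we express ergodicity through finite ergodic averages. For
$\phi\in\cT$ put
\[
p(f,\phi)=\inf_{N\geq1}
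\Bigl\|\frac1N\sum_{k=0}^{N-1}\phi\circ\tilde f^k\Bigr\|_{L^1(\mu)}.
\]

\begin{lem}\label{lem:p}
Let $\phi\in\cT$, $f\in\Diff^1(\TT^2)$ and $g\in\Diff^\infty(\TT^2)$.
\begin{enumerate}
\item[(a)] The function $p(\cdot,\phi)$ is upper semicontinuous on
$\Diff^1(\TT^2)$.
\item[(b)] $\phi\circ\tilde g\in\cT$ and
$p(gfg^{-1},\phi)=p(f,\phi\circ\tilde g)$.
\item[(c)] $p(A,\phi)\leq\int_0^\infty\left|\int\phi(x,t)\,dx\right|dt$.
\item[(d)] If $p(f,\phi_i)=0$ for all $i$, then $\tilde f$ is ergodic.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $f_j\to f$ in $C^1$ then, for fixed $k$, the functions
$\phi\circ\tilde f_j^k$ are supported in a common compact set and converge
uniformly to $\phi\circ\tilde f^k$. So $p(\cdot,\phi)$ is an infimum of
continuous functions.

(b) This holds because $\tilde g$ is a smooth diffeomorphism of $Y$ which
preserves $\mu$.

(c) We have $\tilde A(x,t)=(Ax,t)$. Apply the mean ergodic theorem to
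$\phi(\cdot,t)$ for each $t$, and then dominated convergence in $t$.

(d) If $E\subset Y$ is invariant, then $\phi_i$ and its ergodic averages have
the same integral over $E$, so $|\int_E\phi_i\,d\mu|\leq p(f,\phi_i)=0$. Thus
$\mathbf 1_E$ is orthogonal to every test function of integral zero, and is
therefore a.e.\ constant.
\end{proof}

\subsection{Outline of the method}

The ergodic components of the Maharam extension of $hAh^{-1}$ are the surfaces
$\tilde h(\TT^2\times\{t\})$. We want them to be nearly equidistributed in $Y$,
so $J_h$ should oscillate quickly through many orders of magnitude. We also want
$hAh^{-1}$ to be $C^1$ close to $A$, so $J_h$ should change little under $A$.

We first find a density $\rho$ which ranges over many orders of magnitude and
satisfies $\rho\circ A/\rho\approx1$. We then write down a diffeomorphism with
Jacobian $\rho\circ A^n$. Taking $n$ large produces the fast oscillation, and it
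also makes the perturbation almost constant along stable lines.

\section{Almost invariant densities}\label{sec:density}

In this section we fix a smooth compactly supported $b:(0,\infty)\to\RR$ with
$\int_0^\infty b=0$. For a nonnegative $\rho\in L^1(\TT^2)$ let
\[
Q(\rho)=\int_0^\infty\left|\int b\bigl(t/\rho(x)\bigr)\,dx\right|dt,
\]
with the convention $b(t/0)=0$. Directly from the definition,
\begin{equation}\label{eq:Q}
\begin{gathered}
Q(\rho\circ A)=Q(\rho),\qquad Q(c\rho)=cQ(\rho)\ \text{ for }c>0,\\
Q(\rho+\sigma)\leq Q(\rho)+Q(\sigma)\ \text{ if }\rho\sigma=0.
\end{gathered}
\end{equation}
Put $C=\int_0^\infty s|b'(s)|\,ds$. For each $r>0$ we have
$\int_0^\infty|\partial_r(b(t/r))|\,dt=C$. Hence
$\int_0^\infty|b(t/r)-b(t/r')|\,dt\leq C|r-r'|$ for all $r,r'\geq0$, and so
\begin{equation}\label{eq:lip}
|Q(\rho)-Q(\sigma)|\leq C\|\rho-\sigma\|_1.
\end{equation}

\begin{lem}\label{lem:density}
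For every $\epsilon>0$ there is a strictly positive trigonometric polynomial
$\rho$ with
\[
\int\rho\,dx=1,\qquad \|\log(\rho\circ A/\rho)\|_\infty<\epsilon,
\qquad Q(\rho)<\epsilon.
\]
\end{lem}

\begin{proof}
Take $\delta>0$ with $(1+2C)\delta<\epsilon$. Let $(a_k)_{k\in\ZZ}$ be the
probability vector proportional to $e^{-\delta|k|}$, and choose $K$ with
$\sum_{|k|>K}a_k<\delta$. Let $D$ be a disc centered at a nonperiodic point
$x_0$, of radius $R<1/2$ so small that the sets $A^kD$, $|k|\leq K$, are
pairwise disjoint.

For $0<r<R$ let $\chi_r(x)=|x-x_0|^{-2}$ on the annulus $r<|x-x_0|<R$, and let
$\chi_r=0$ elsewhere. The primitive $B(t)=\int_0^tb$ has compact support in
$(0,\infty)$, because $\int_0^\infty b=0$. In polar coordinates,
\[
\int b\bigl(t/\chi_r(x)\bigr)\,dx=\int_r^Rb(ts^2)\,2\pi s\,ds
=\pi\,\frac{B(tR^2)-B(tr^2)}{t}.
\]
Thus $Q(\chi_r)\leq2\pi\int_0^\infty|B(t)|\,dt/t$, a finite bound independent of
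$r$, whereas $\int\chi_r\,dx=2\pi\log(R/r)$ tends to infinity as $r\to0$. We may
therefore fix $r$ so that the probability density
$\chi=\chi_r/\int\chi_r\,dx$ has $Q(\chi)<\delta$.

Choose a continuous, strictly positive probability density $\psi$ with
$\|\psi-\chi\|_1<\delta$, and set
\[
\sigma=\sum_{|k|\leq K}a_k\,\chi\circ A^k,\qquad
\rho=\sum_{k\in\ZZ}a_k\,\psi\circ A^k.
\]
The terms of $\sigma$ live on disjoint sets, so $Q(\sigma)<\delta$ by
\eqref{eq:Q}. As $\|\rho-\sigma\|_1<2\delta$, inequality \eqref{eq:lip} gives
$Q(\rho)<\epsilon$. The function $\rho$ is a continuous, strictly positive
probability density. Since $e^{-\delta}\leq a_{k-1}/a_k\leq e^\delta$, it
satisfies $\|\log(\rho\circ A/\rho)\|_\infty\leq\delta<\epsilon$. Positivity and
both strict inequalities persist when $\rho$ is replaced by a trigonometric
polynomial of integral one which is uniformly close enough to it.
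\end{proof}

\section{Realization of the densities as Jacobians}\label{sec:realization}

\begin{lem}\label{lem:realization}
For every neighborhood $\cV$ of $A$ in $\Diff^1(\TT^2)$ there is $\eta>0$ with
the following property. If $\rho$ is a strictly positive trigonometric
polynomial with $\int\rho\,dx=1$ and $\|\log(\rho\circ A/\rho)\|_\infty<\eta$,
then there are $h_n\in\Diff^\infty(\TT^2)$, $n\geq1$, such that
\begin{enumerate}
\item[(i)] $h_n\to{\rm id}$ uniformly;
\item[(ii)] $J_{h_n}=\rho\circ A^n$;
\item[(iii)] $h_nAh_n^{-1}\in\cV$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\partial_u,\partial_s$ for the derivatives along $e_u,e_s$. We have
$k\cdot e_u\neq0$ for $k\in\ZZ^2\setminus\{0\}$. Dividing the $k$-th Fourier
coefficient of $\rho-1$ by $2\pi i\,k\cdot e_u$ for each such $k$, we obtain a
real trigonometric polynomial $v$ with $\partial_uv=\rho-1$. Define
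\begin{equation}\label{eq:h}
h_n(x)=x+\lambda^{-n}v(A^nx)\,e_u.
\end{equation}
In the basis $(e_u,e_s)$,
\[
Dh_n(x)=\begin{pmatrix}\rho(A^nx)&\lambda^{-2n}(\partial_sv)(A^nx)\\
0&1\end{pmatrix}.
\]
As a map of $\RR^2$, $h_n$ sends each line parallel to $e_u$ into itself with
derivative at least $\min\rho>0$, hence bijectively. It is therefore a
diffeomorphism of $\RR^2$. It commutes with the integer translations, so it is
also a diffeomorphism of $\TT^2$. Properties (i) and (ii) are now clear.

By (i), $f_n=h_nAh_n^{-1}$ converges uniformly to $A$. By the chain rule,
\[
Df_n(h_n(x))=Dh_n(Ax)\,A\,Dh_n(x)^{-1}
=\begin{pmatrix}\lambda\,\rho(A^{n+1}x)/\rho(A^nx)&O(\lambda^{-2n})\\
0&\lambda^{-1}\end{pmatrix},
\]
where the implied constant depends only on $\rho$. Consequently
$\limsup_n\|Df_n-A\|_\infty\leq\lambda(e^\eta-1)$. This gives (iii) if $\eta$ is
small enough in terms of $\cV$ alone.
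\end{proof}

\section{Generic Anosov diffeomorphisms of type ${\rm III}_1$}\label{sec:proof}

\begin{prop}\label{prop:perturb}
Let $\phi\in\cT$ and $\epsilon>0$. Every neighborhood $\cV$ of $A$ in
$\Diff^1(\TT^2)$ contains some $f\in\cO$ with $p(f,\phi)<\epsilon$.
\end{prop}

\begin{proof}
We may assume that $\epsilon$ is smaller than the number $\eta$ of Lemma
\ref{lem:realization}. Apply Lemma \ref{lem:density} with
$b(t)=\int\phi(x,t)\,dx$ to get $\rho$, and then Lemma \ref{lem:realization} to
get $h_n$. By parts (b) and (c) of Lemma \ref{lem:p},
\[
p(h_nAh_n^{-1},\phi)=p(A,\phi\circ\tilde h_n)\leq
\int_0^\infty\left|\int\phi\bigl(h_n(x),\,t/\rho(A^nx)\bigr)\,dx\right|dt.
\]
Fix $t$. Since $\phi$ is uniformly continuous, replacing $h_n(x)$ by $x$ changes
the inner integral by $o(1)$. By \eqref{eq:mixing}, the inner integral therefore
converges to
\[
\iint\phi\bigl(x,t/\rho(y)\bigr)\,dx\,dy=\int b\bigl(t/\rho(y)\bigr)\,dy.
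\]
The inner integrals are bounded by $\|\phi\|_\infty$, and they vanish for $t$
outside a compact set which does not depend on $n$. Dominated convergence gives
\[
\limsup_{n\to\infty}p(h_nAh_n^{-1},\phi)\leq Q(\rho)<\epsilon.
\]
Take $f=h_nAh_n^{-1}$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:generic}]
For $i,j\geq1$, the set
\[
\cU_{ij}=\left\{f\in\overline{\cO}:\ p(f,\phi_i)<1/j\right\}
\]
is open in $\overline{\cO}$ by Lemma \ref{lem:p}(a). To see that it is dense,
let $g\in\Diff^\infty(\TT^2)$. Proposition \ref{prop:perturb} provides
$f_n\in\cO$ with $f_n\to A$ and $p(f_n,\phi_i\circ\tilde g)<1/j$. Then
$gf_ng^{-1}\in\cU_{ij}$ by Lemma \ref{lem:p}(b), and $gf_ng^{-1}\to gAg^{-1}$.
So the closure of $\cU_{ij}$ contains $\cO$.

The Anosov diffeomorphisms in $\overline{\cO}$ form one more open dense subset.
Its intersection with all the $\cU_{ij}$ is residual, and by Lemma
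\ref{lem:p}(d) every element of this intersection has an ergodic Maharam
extension. This proves Theorem \ref{thm:generic}. The intersection is nonempty
by the Baire theorem, so Theorem \ref{thm:main} follows from Lemma
\ref{lem:maharam}.
\end{proof}

\section*{Appendix: Higher dimensions and stable type}

One says that $f$ is of \emph{stable type} ${\rm III}_1$ if $\tilde f\times S$
is ergodic for every ergodic probability preserving system $(Z,\nu,S)$. For
$d\neq3$ the following theorem is due to Kosloff \cite{K2}. Two small changes to
the proof above give it in all dimensions.

\begin{thm}
For every $d\geq2$, the torus $\TT^d$ carries a $C^1$ Anosov diffeomorphism of
stable type ${\rm III}_1$.
\end{thm}

\begin{proof}
\emph{The dimension.} Let $A(x_1,\dots,x_d)=(x_2,\dots,x_d,3x_d-x_1)$. Its
characteristic polynomial $z^d-3z^{d-1}+1$ has a real root $\lambda>1$, and by
Rouch\'e's theorem the other $d-1$ roots lie in the open unit disc. So $A$ is a
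hyperbolic automorphism of $\TT^d$, and \eqref{eq:mixing} holds. The polynomial
is irreducible over $\mathbb Q$, since a nonconstant monic integer factor not
vanishing at $\lambda$ would have a constant term of modulus strictly between
$0$ and $1$. Hence the eigenvector $e_u=(1,\lambda,\dots,\lambda^{d-1})$
satisfies $k\cdot e_u\neq0$ for $k\in\ZZ^d\setminus\{0\}$.

In Lemma \ref{lem:density} use $|x-x_0|^{-d}$ in place of $|x-x_0|^{-2}$. The
same computation shows that $Q(\chi_r)$ stays bounded while
$\int\chi_r\,dx\to\infty$. In Lemma \ref{lem:realization} keep formula
\eqref{eq:h}, and read the matrices as block matrices for the splitting of
$\RR^d$ into $\RR e_u$ and the stable subspace $E^s$. The lower right blocks
become the identity and $A|_{E^s}$. The upper right blocks become
$O(\lambda^{-n}\|A^n|_{E^s}\|)$ and still tend to zero.

\emph{The stable type.} Replace $p$ by
\[
p^*(f,\phi)=\inf_{N\geq1}\ \sup_{c\in[-1,1]^N}
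\Bigl\|\frac1N\sum_{k=0}^{N-1}c_k\,\phi\circ\tilde f^k\Bigr\|_{L^1(\mu)}.
\]
Parts (a) and (b) of Lemma \ref{lem:p} hold with the same proofs. For (c), fix
$t$ and let $w=\phi(\cdot,t)-\int\phi(x,t)\,dx$. By mixing,
\[
\sup_c\Bigl\|\frac1N\sum_{k=0}^{N-1}c_k\,w\circ A^k\Bigr\|_2^2
\leq\frac1{N^2}\sum_{j,k=0}^{N-1}
\left|\int w\cdot(w\circ A^{|j-k|})\,dx\right|\longrightarrow0,
\]
and (c) follows by dominated convergence in $t$. Section \ref{sec:proof} now
yields an Anosov diffeomorphism $f$ with $p^*(f,\phi_i)=0$ for all $i$.

Let $E\subset Y\times Z$ be invariant under $\tilde f\times S$. Put
$u_i(z)=\int\mathbf 1_E(y,z)\phi_i(y)\,d\mu(y)$ and
$\beta_i=\operatorname{sign}u_i$. By invariance, for every $N$,
\[
\int|u_i|\,d\nu=\iint_E\frac1N\sum_{k=0}^{N-1}
\beta_i(S^kz)\,\phi_i(\tilde f^ky)\,d\mu(y)\,d\nu(z).
\]
Hence $\int|u_i|\,d\nu\leq p^*(f,\phi_i)=0$ for all $i$. As in Lemma
\ref{lem:p}(d), it follows that $\mathbf 1_E(\cdot,z)$ is a.e.\ constant for
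a.e.\ $z$. So $\mathbf 1_E$ agrees a.e.\ with an $S$-invariant function of $z$,
which is constant because $S$ is ergodic.
\end{proof}

\end{document}
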